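\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Riemann--Hilbert problem in noncommutative potential theory\thanks{2020 Mathematics Subject Classification 34M50, 47A68, 47A56, 31C05}}
\author{Claude}
\date{Autonomous unpublished manuscript}

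\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We solve Hilbert's twenty-first problem for operators on a Hilbert space, at the cost of one apparent pole. An index obstruction shows that this pole cannot be dropped, even for irreducible unitary monodromy. The main tool is a Birkhoff factorization of invertible operator functions that needs no Fredholm assumption. We deduce the factorization of flat hermitian metrics on multiply connected domains conjectured by Wu.
\end{abstract}

\section{Introduction}

Throughout, $V$ is a complex Hilbert space of any dimension. We write $\End V$ for the algebra of bounded operators on $V$, and $\End^\times V$, $\End^+V$ for its invertible and its positive invertible elements. A hermitian metric $P$ with values in $\End^+V$ is flat if $\bar\partial(P^{-1}\partial P)=0$. Such a metric is locally $K^*K$ with $K$ holomorphic, and on a multiply connected domain $K$ has unitary monodromy. Wu \cite{Wu} showed that on an annulus the monodromy can be put into a factor $z^A$, so that $P=H^*\exp(A\log|z|^2)H$ with $H$ single valued. He conjectured that a similar factorization exists for any finite connectivity. Since $z^A$ solves a Fuchsian system with two poles, the conjecture leads to Hilbert's twenty-first problem for operators, which is our subject.

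A \emph{Fuchsian system} is an equation
\begin{equation}\label{fuchs}
dY=Y\Omega,
\end{equation}
where $\Omega$ is a meromorphic $\End V$-valued $1$-form with simple poles. On the Riemann sphere $\PP$ this means $\Omega=\sum A_j\,dz/(z-a_j)$, summed over the finite poles. Fix $S=\{a_1,\dots,a_m\}\subset\PP$, a base point $z_0\notin S$, and standard generators $\ell_1,\dots,\ell_m$ of $\pi_1(\PP\setminus S,z_0)$. Thus $\ell_j$ is the positively oriented boundary of a Jordan domain that meets $S$ in $a_j$, and $\ell_1\cdots\ell_m=1$. If the poles of $\Omega$ lie in $S$, the solution of (\ref{fuchs}) with $Y(z_0)=1$ continues along a loop $\ell$ to $\chi(\ell)Y$. The homomorphism $\chi$ is the \emph{monodromy} of the system. An additional pole around which $Y$ is single valued is called \emph{apparent}.

Hilbert's problem is to find $\Omega$ from $\chi$. There is an obvious local condition. Call $M_0\in\End^\times V$ \emph{admissible} if some system $zY'=YA(z)$, with $A$ holomorphic near $0$, has an invertible solution with $Y(e^{2\pi i}z)=M_0Y(z)$. Every exponential $e^{2\pi iN}$ is admissible, with $Y=z^N$. In particular, every unitary operator is admissible. We prove:

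\begin{thm}\label{main}
Let $\chi:\pi_1(\PP\setminus S,z_0)\to\End^\times V$ be a homomorphism, $M_j=\chi(\ell_j)$, and $a_0\notin S\cup\{z_0\}$.
\begin{enumerate}[(a)]
\item $\chi$ is the monodromy of a Fuchsian system with poles in $S\cup\{a_0\}$, the pole $a_0$ being apparent, if and only if all $M_j$ are admissible.
\item If all $M_j$ are admissible and one of them is similar to a normal operator with finite spectrum, then the pole $a_0$ is not needed.
\item If $M_j=e^{2\pi iN_j}$ with $\|N_j\|\le R$, then the residues in (a) can be taken in the von Neumann algebra generated by the $N_j$, with norms bounded in terms of $R$, the points and the loops only. The bound does not depend on $V$.
\end{enumerate}
\end{thm}

When $\dim V<\infty$, unitary monodromy never needs an apparent pole, and neither does irreducible monodromy. For operators the situation is different, and the number of poles in Theorem \ref{main} is optimal.

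\begin{thm}\label{sharp}
Let $m\ge3$.
\begin{enumerate}[(a)]
\item On a separable Hilbert space there are unitary operators with $M_1\cdots M_m=1$, each having an orthonormal eigenbasis, such that the representation $\chi(\ell_j)=M_j$ is irreducible and, whatever $S$ is, is not the monodromy of a Fuchsian system with poles in $S$.
\item There are irreducible unitary representations $\chi_n$ of finite rank with the following property. If $\Omega_n$ is any Fuchsian system with poles in $S$ and monodromy $\chi_n$, then the largest norm of a residue of $\Omega_n$ tends to infinity with $n$.
\end{enumerate}
\end{thm}

Theorems \ref{main}(c) and \ref{sharp}(b) also say something about the classical problem. Unitary monodromy can be realized with a bound independent of the rank if one apparent pole is allowed, and it cannot otherwise.

Let us recall what is known when $\dim V<\infty$. Plemelj \cite{Pl} and Birkhoff \cite{Bi} solved the problem when one $M_j$ is diagonalizable, and R\"ohrl \cite{Ro} treated compact Riemann surfaces by means of vector bundles, allowing apparent poles. Bolibrukh found reducible representations that need an apparent pole, and he and Kostov proved that irreducible ones do not. See \cite{AB} for these results, and \cite{Ya} for quantitative questions in fixed rank.

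For general $V$, the series of Lappo-Danilevsky \cite{LD} give a solution when the $M_j$ are close to $1$. We know of no earlier solution for arbitrary unitary monodromy. The modern proofs in finite rank rest on the Birkhoff--Grothendieck factorization $G=G_+z^KG_-$. Gohberg and Leiterer \cite{GL} extended it to operator functions under Fredholm assumptions, but without such assumptions it is false (see Section \ref{sec:birk}). Birkhoff, however, stated his theorem with the diagonal factor on the outside. We show that this form survives in full generality. Below, $\T$ is the unit circle.

\begin{thm}\label{birk}
Let $\cA\subset\End V$ be a von Neumann algebra, and $G$ a holomorphic function near $\T$ with values in the group $\cA^\times$ of invertible elements. Then
\[
G=z^KG_+G_-,
\]
where $K\in\cA$ is self-adjoint with spectrum in $\Z$, and $G_+$, $G_-$ are holomorphic $\cA^\times$-valued functions near $\{|z|\le1\}$ and $\{1\le|z|\le\infty\}$ respectively, with $G_-(\infty)=1$. One can choose $K$ to commute with any given normal element of $\cA$ that has finite spectrum.
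\end{thm}

In finite rank, $K$ is found by removing the kernel of a Toeplitz operator step by step. For operators the range need not be closed, so we remove a low spectral subspace in place of the kernel. This works because the complement we keep makes an angle with that subspace which does not depend on the cutoff. The nearest infinite dimensional statement we know is the spectrum assignment theorem of Eckstein and Takahashi \cite{Ec,Ta}, which is also free of Fredholm assumptions. The passage from Theorem \ref{birk} to Theorem \ref{main} follows the classical scheme.

The example in Theorem \ref{sharp} is adapted from the periodically driven lattice models of Rudner, Lindner, Berg and Levin \cite{RLBL} and their disordered versions \cite{TBRRL}. The edge index we compute is the invariant of those models, and we compute it in Paschke's dual algebra \cite{Pa}. Our point is that a Fuchsian system would force this index to vanish.

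The paper is organized as follows. Section \ref{sec:pre} contains three lemmas. Theorems \ref{birk}, \ref{main} and \ref{sharp} are proved in Sections \ref{sec:birk}, \ref{sec:main} and \ref{sec:sharp}. In Section \ref{sec:genus} we treat compact Riemann surfaces of any genus, where infinite rank turns out to be an advantage. In Section \ref{sec:flat} we return to flat metrics and prove the following.

\begin{thm}\label{flat}
Let $M\subset\C$ be a bounded domain whose boundary consists of $m$ disjoint smooth Jordan curves. Choose points $a_1,\dots,a_{m-1}$, one in each bounded component of $\C\setminus\overline M$, and one more point $a_0\in\C\setminus\overline M$. Every flat $P\in C^2(M,\End^+V)$ can be written as
\begin{equation}\label{fact}
P=H^*Y^*YH,\qquad Y'=Y\sum_{j=0}^{m-1}\frac{A_j}{z-a_j},
\end{equation}
where $H:M\to\End^\times V$ is holomorphic, $A_j\in\End V$, and $Y$ is invertible with unitary monodromy. If $P\in C^{k,\alpha}(\overline M,\End^+V)$, $k=0,1,\dots$, $0<\alpha<1$, then $H\in C^{k,\alpha}(\overline M,\End^\times V)$.

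If $m\ge3$, there is a flat $P$, real analytic on $\overline M$, that has no such factorization with $A_0=0$, for any choice of $a_1,\dots,a_{m-1}$.
\end{thm}

The conjecture in \cite{Wu} does not specify a formula. We take (\ref{fact}) as its precise form, because it reduces to Wu's when $Y=z^A$, and because it is the operator version of the representation $\re f+\sum c_j\log|z-a_j|$ of a harmonic function. We do not have a criterion that decides, for every $\chi$, whether $a_0$ can be omitted.

\section{Preliminary lemmas}\label{sec:pre}

Holomorphy of operator functions refers to the operator norm. By a function with monodromy $\chi$ we mean a holomorphic function $Y$ on the universal cover, with invertible values, that continues along each loop $\ell$ to $\chi(\ell)Y$. Then $Y^{-1}dY$ is single valued. Replacing $Y$ by $YY(z_0)^{-1}$ keeps the monodromy and conjugates $Y^{-1}dY$ by a constant, so the normalization $Y(z_0)=1$ can always be restored.

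We write $L^2=L^2(\T,V)=\cH_+\oplus\cH_-$, where $\cH_+$ is spanned by the nonnegative and $\cH_-$ by the negative powers of $z$. Operator functions on $\T$ act on $L^2$ by multiplication. Suppose $Z$ is holomorphic and invertible near $\{0<|z|\le1\}$. Applying $Z^{\pm1}$ to constants, we see that
\begin{equation}\label{remov}
\text{if } Z\cH_+=\cH_+,\text{ then $Z$ extends holomorphically and invertibly to } 0.
\end{equation}

The first lemma solves Hilbert's problem away from one point. Recall that the local monodromies of $\chi$ are its values on loops around the punctures.

\begin{lem}\label{glue}
Let $X$ be a compact Riemann surface, $S\subset X$ finite, $a\in S$, and $\cA\subset\End V$ a von Neumann algebra. Let $\chi:\pi_1(X\setminus S)\to\cA^\times$ be a homomorphism. Suppose that at each $b\in S\setminus\{a\}$ the local monodromy is that of an $\cA^\times$-valued solution $Y_b$ of a local system with a simple pole. Then there is an $\cA^\times$-valued function $Y_0$ with monodromy $\chi$ such that $Y_0^{-1}dY_0$ has at most simple poles at the points of $S\setminus\{a\}$.
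\end{lem}

\begin{proof}
For open $U\subset X\setminus\{a\}$, consider the $\chi$-equivariant holomorphic $\cA^\times$-valued functions $Y$ on the preimage of $U\setminus S$ in the universal cover, such that the single valued function $Y_b^{-1}Y$ extends holomorphically and invertibly across each $b\in U\cap S$. They exist locally, and any two differ by a unique holomorphic $\cA^\times$-valued right factor on $U$. So they are the sections of a holomorphic principal $\cA^\times$-bundle over $X\setminus\{a\}$.

This bundle is topologically trivial, since $\cA^\times$ is connected and the base has the homotopy type of a graph. By Bungart's extension of Grauert's theorem \cite{Bu}, a topologically trivial holomorphic principal bundle over a Stein manifold, whose structure group is a complex Banach Lie group, is holomorphically trivial. Let $Y_0$ be a global section.
\end{proof}

The next lemma is known (see \cite{GL}). We include a short proof.

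\begin{lem}\label{canon}
Let $\cA\subset\End V$ be a von Neumann algebra and $B$ a holomorphic $\cA^\times$-valued function near $\T$. If $L^2$ is the direct sum of $\cH_+$ and $B\cH_-$, then $B=G_+G_-$ with $G_\pm$ as in Theorem \ref{birk}.
\end{lem}

\begin{proof}
For $v\in V$ write $Bv=h_+-Bh_-$ with $h_\pm\in\cH_\pm$, and put $\Psi v=h_+$, $\Phi v=v+h_-$. Then $\Psi=\sum_{k\ge0}\Psi_kz^k$ and $\Phi=1+\sum_{k<0}\Phi_kz^k$ have uniformly bounded operator coefficients, and $B\Phi=\Psi$. By uniqueness of the decomposition, these coefficients commute with $\cA'$, so they lie in $\cA$. The Laurent coefficients of $B^{\pm1}$ decay exponentially, hence so do $\Psi_k$ and $\Phi_k$. Thus $\Psi$ and $\Phi$ are holomorphic across $\T$.

The identity
\[
z^{-1}\Psi_0v=B(z^{-1}\Phi v)-z^{-1}(\Psi-\Psi_0)v
\]
is the decomposition of its left side in $B\cH_-\oplus\cH_+$. Therefore $\|v\|\le\|\Phi v\|_{L^2}\le C\|\Psi_0v\|$, and $\Psi_0$ is bounded below.

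Passing to orthogonal complements shows that $L^2$ is also the direct sum of $\cH_+$ and $B^*\cH_-$. The same construction gives $B^*\tilde\Phi=\tilde\Psi$ on $\T$, with $\tilde\Psi_0$ bounded below. On $\T$ we have $\tilde\Phi^*\Psi=\tilde\Phi^*B\Phi=\tilde\Psi^*\Phi$. The left side has only nonnegative and the right side only nonpositive powers of $z$, so both equal $\Psi_0=\tilde\Psi_0^*$. This operator and its adjoint are bounded below, so it is invertible.

It follows that $\Psi$ has a continuous left inverse $\Psi^\flat$ on the closed disc. The idempotent $\Psi\Psi^\flat$ is continuous and equals $1$ at $0$, so it equals $1$ everywhere. Hence $\Psi$ is invertible on the closed disc. In the same way $\Phi$ is invertible on $\{1\le|z|\le\infty\}$. Take $G_+=\Psi$ and $G_-=\Phi^{-1}$.
\end{proof}

In finite dimension, every subspace has a complement spanned by coordinate vectors. We need a version for finitely many blocks, with a bound.

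\begin{lem}\label{compl}
Let $V=V_1\oplus\dots\oplus V_r$ be an orthogonal decomposition and $E\subset V$ a closed subspace. There are closed subspaces $F_i\subset V_i$ such that $F=\bigoplus F_i$ is a complement of $E$, and the projection onto $E$ along $F$ has norm at most a constant $c_r$ depending only on $r$. Every unitary operator that preserves $E$ and each $V_i$ preserves $F$.
\end{lem}

\begin{proof}
We need the natural map $E\to V/F$ to be an isomorphism whose inverse has norm at most $c_r$. If $r=1$, take $F=E^\perp$. If $r>1$, let $p$ be the orthogonal projection onto $V_1$. Write $E=E_1\oplus E_2$, where $E_1$ and $E_2$ are the spectral subspaces of $(p|_E)^*(p|_E)$ for $(1/2,1]$ and $[0,1/2]$. Then $p$ on $E_1$ and $1-p$ on $E_2$ are bounded below by $1/\sqrt2$, and $pE_2\perp pE_1$.

Put $F_1=V_1\ominus pE_1$. By induction choose a complement $F'=F_2\oplus\dots\oplus F_r$ of $(1-p)E_2$ in $V_1^\perp$. Then $V/F=pE_1\oplus(V_1^\perp/F')$, and the natural map is
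\[
x_1+x_2\longmapsto\big(px_1,\ [(1-p)x_1]+[(1-p)x_2]\big),\qquad x_i\in E_i.
\]
It is triangular, and its diagonal entries have inverses of norm at most $\sqrt2$ and $\sqrt2\,c_{r-1}$. This gives the bound. The last assertion holds because the construction involves no choices.
\end{proof}

\section{Birkhoff factorization}\label{sec:birk}

We first explain why $z^K$ cannot stand in the middle. If $G=G_+z^KG_-$, then $\cH_++G\cH_-=G_+(\cH_++z^K\cH_-)$ is closed. For
\[
G=\begin{pmatrix}z&0\\T&z^{-1}\end{pmatrix}
\]
this space consists of the pairs whose second component has its $z^{-1}$ coefficient in the range of $T$. It is not closed unless that range is.

The main result of this section needs only continuity of $G$.

\begin{thm}\label{toep}
Let $\cA\subset\End V$ be a von Neumann algebra, $G:\T\to\cA^\times$ norm continuous, and $N\in\cA$ normal with finite spectrum. There is a self-adjoint $K\in\cA$, with spectrum in $\Z$ and commuting with $N$, such that $L^2$ is the direct sum of $z^K\cH_+$ and $G\cH_-$.
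\end{thm}

\begin{proof}
Let $W=G\cH_-$, and let $q:L^2\to L^2/W$ be the quotient map. Since $z^{-1}W\subset W$,
\begin{equation}\label{mono}
\|q(z^{-1}f)\|\le\|qf\|,\qquad f\in L^2.
\end{equation}
For an integer $d\ge0$ consider the following assertion.
\begin{itemize}
\item[$(*_d)$] There is a self-adjoint $K\in\cA$, with spectrum in $\Z$ and commuting with $N$, such that $q$ maps $L=z^K\cH_+$ onto $L^2/W$ and is bounded below on $z^dL$.
\end{itemize}
The theorem is $(*_0)$, and we prove it by descending induction. We will use the usual criterion for surjectivity: $q$ maps a closed subspace onto $L^2/W$ if every $\xi\in L^2/W$ is within $\|\xi\|/2$ of some $ql$, with $l$ in the subspace and $\|l\|\le C\|\xi\|$.

Approximating $G^{-1}$ uniformly by trigonometric polynomials, we find $\delta_k\to0$ such that
\begin{align*}
\dist(G^{-1}f,\cH_+)&\le\delta_k\|f\|\quad\text{for } f\in z^k\cH_+,\\
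\dist(G^{-1}f,\cH_-)&\le\delta_k\|f\|\quad\text{for } f\in z^{-k}\cH_-.
\end{align*}
For large $k$, the first inequality shows that $q$ is bounded below on $z^k\cH_+$. The second shows that $q$ has norm at most $1/2$ on $z^{-k}\cH_-$, so $q$ maps the orthogonal complement $z^{-k}\cH_+$ onto $L^2/W$. Thus $(*_{2k})$ holds with $K=-k$.

Now assume $(*_d)$ with $d\ge1$. Put $\Lambda=z^{d-1}L$, and define the surjective contraction $e:\Lambda\to V$ by $e(z^{K+d-1}h)=h(0)$ for $h\in\cH_+$. Its kernel is $z^dL$, where $q$ is bounded below, and it is isometric on the orthogonal complement of the kernel. Hence
\begin{equation}\label{below}
\|l\|\le C_1(\|ql\|+\|el\|),\qquad l\in\Lambda.
\end{equation}
For $0<\varepsilon\le1/(2C_1)$, let $\Sigma\subset\Lambda$ be the spectral subspace of $(q|_\Lambda)^*(q|_\Lambda)$ for $[0,\varepsilon^2]$. By (\ref{below}), $\|s\|\le2C_1\|es\|$ for $s\in\Sigma$. In particular $e\Sigma$ is closed.

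Let $V_1,\dots,V_r$ be the joint eigenspaces of $K$ and $N$, and let $F$ be the complement of $e\Sigma$ given by Lemma \ref{compl}. Then $\Lambda$ is the direct sum of $\Sigma$ and $\Lambda'=e^{-1}F$. The projection $\pi$ onto $\Sigma$ along $\Lambda'$ has norm at most $C_2=2C_1c_r$. It is essential that $C_2$ does not depend on $\varepsilon$.

Let $p_F$ be the orthogonal projection onto $F$. It commutes with $K$ and $N$. All the subspaces above are preserved by the unitary elements of $\cA'$, so $p_F\in\cA$. Put
\[
K'=K+1-p_F,\qquad L'=z^{K'}\cH_+.
\]
Then $\Lambda'=z^{d-1}L'$. We claim that $K'$ satisfies $(*_{d-1})$ if $\varepsilon$ is small.

First let $l\in\Lambda'$, and write $l=s+t$ with $s\in\Sigma$ and $t\in\Lambda\ominus\Sigma$. Since $qs\perp qt$, we have $\|ql\|\ge\|qt\|\ge\varepsilon\|t\|$. Also $l=(1-\pi)t$, so $\|l\|\le(1+C_2)\|t\|$. Hence $q$ is bounded below on $z^{d-1}L'$.

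Next, by the open mapping theorem every $\xi\in L^2/W$ equals $ql$ for some $l\in L$ with $\|l\|\le C_3\|\xi\|$, where $C_3$ does not depend on $\varepsilon$. Let $s=\pi(z^{d-1}l)$ and $l'=l-z^{1-d}s$. Then $l'\in L'$ and $\|l'\|\le(1+C_2)C_3\|\xi\|$. By (\ref{mono}),
\[
\|\xi-ql'\|=\|q(z^{1-d}s)\|\le\|qs\|\le\varepsilon C_2C_3\|\xi\|.
\]
If $\varepsilon C_2C_3\le1/2$, then $q$ maps $L'$ onto $L^2/W$. This completes the induction.
\end{proof}

Theorem \ref{birk} follows by applying Lemma \ref{canon} to $B=z^{-K}G$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}
We start with (b). After conjugating $\chi$, we may assume that $M_j$ is normal with finite spectrum for some $j$. Then $M_j=e^{2\pi iN}$ with $N$ normal and of finite spectrum. Choose a M\"obius coordinate $z$ in which $a_j=0$ and the other points of $S$ lie in $\{|z|>2\}$. Let $Y_0$ be given by Lemma \ref{glue}, with $a=a_j$ and $\cA=\End V$.

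On the branch whose monodromy around $0$ is $M_j$, the function $G=z^{-N}Y_0$ is single valued in $0<|z|<2$. By Theorem \ref{birk}, $G=z^KG_+G_-$ with $K$ commuting with $N$. The formula $G_-=G_+^{-1}z^{-K}G$ extends $G_-$ holomorphically and invertibly to $\PP\setminus\{0\}$. Put $Y=Y_0G_-^{-1}$. Then $Y$ has monodromy $\chi$, and $Y^{-1}dY$ has at most simple poles on $S\setminus\{0\}$. Near $0$ we have $Y=z^{N+K}G_+$, so
\[
Y^{-1}dY=G_+^{-1}(N+K)G_+\frac{dz}{z}+G_+^{-1}dG_+
\]
has at most a simple pole there too. This proves (b).

In (a), necessity is the definition of admissibility. For sufficiency, regard $\chi$ as a representation of $\pi_1(\PP\setminus(S\cup\{a_0\}))$ with local monodromy $1$ at $a_0$, and run the argument above at $a_0$ with $N=0$.

In (c), let $\cA$ be the von Neumann algebra generated by the $N_j$. It contains the range of $\chi$ and the values of the local solutions $z^{N_j}$. So the proof of (a) can be carried out in $\cA$, and the residues lie in $\cA$.

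Suppose there were no uniform bound. Then for each $k$ there would be operators $N_{j,k}$ of norm at most $R$, generating an algebra $\cA_k$, such that every solution of the corresponding problem with residues in $\cA_k$ has a residue of norm at least $k$. Solve the problem for $N_j=\bigoplus_kN_{j,k}$. The residues lie in the bounded product of the $\cA_k$. Their components solve all the individual problems with a common bound, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

We start by determining the local solutions when the monodromy has simple spectrum.

\begin{lem}\label{local}
Let $M_0$ be unitary, with an orthonormal eigenbasis $(e_\nu)$ whose eigenvalues are distinct. Let $Y$ be an invertible solution of $zY'=YA(z)$, with $A$ holomorphic near $0$, and suppose $Y(e^{2\pi i}z)=M_0Y(z)$. Then $Y=z^NU$, where $U$ is holomorphic and invertible at $0$, and $N$ is bounded, self-adjoint and diagonal in the basis $(e_\nu)$.
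\end{lem}

\begin{proof}
By rescaling, assume $A$ is holomorphic near the closed unit disc. Write $M_0=e^{2\pi iN_0}$, where $N_0$ is diagonal with entries in $[0,1)$. The function $Z=z^{-N_0}Y$ is single valued. By Gronwall's inequality $\|Z^{\pm1}\|=O(|z|^{-k})$ for some integer $k$. So $L=Z\cH_+$ is a closed subspace with $z^k\cH_+\subset L\subset z^{-k}\cH_+$.

Let $\theta=z\,d/dz+N_0$. For $V$-valued polynomials $h$ we have $\theta(Zh)=Z(zh'+Ah)\in L$. The operator induced by $\theta$ on $z^{-k}\cH_+/z^k\cH_+$ is bounded and self-adjoint, so it preserves the closed subspace $L/z^k\cH_+$ and commutes with the projection onto it. Its eigenvectors $z^le_\nu$ form an orthonormal basis and have distinct eigenvalues. Hence $L$ is the closed span of some of the $z^le_\nu$. As $zL\subset L$, this means $L=z^K\cH_+$, with $K$ diagonal and with integer entries in $[-k,k]$. By (\ref{remov}) we can take $N=N_0+K$ and $U=z^{-K}Z$.
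\end{proof}

Let $D_j$ be a simply connected neighborhood of the closed Jordan domain bounded by $\ell_j$, with $D_j\cap S=\{a_j\}$. Let $\zeta_j$ be a M\"obius coordinate that is finite on $D_j$, with $\zeta_j(a_j)=0$ and $\zeta_j(z_0)=1$. We say that a function $Y$ with monodromy $\chi$ and $Y(z_0)=1$ \emph{has exponents} $N_1,\dots,N_m$ if
\[
Y=\zeta_j^{N_j}U_j\quad\text{on } D_j\setminus\{a_j\},
\]
with $U_j$ holomorphic and invertible on $D_j$. Here the branches are continued from $z_0$, where $\log\zeta_j=0$. Thus $U_j(z_0)=1$ and $M_j=e^{2\pi iN_j}$.

\begin{lem}\label{liou}
Suppose $Y$ has exponents $N_j$. Let $\rho$ be a unital $*$-homomorphism from $\End V$ to a $C^*$-algebra, and let $f$ be an element of that algebra that commutes with all $\rho(N_j)$. Then $f$ commutes with all values of $\rho(Y)$ and $\rho(U_j)$.
\end{lem}

\begin{proof}
Since $f$ commutes with the $\rho(M_j)$, the function $\rho(Y)^{-1}f\rho(Y)$ is single valued. Near $a_j$ it equals $\rho(U_j)^{-1}f\rho(U_j)$. So it is holomorphic on $\PP$, and therefore equal to its value $f$ at $z_0$.
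\end{proof}

We now describe the example. For $p=(x,y)\in\Z^2$, let $v(p)$ be $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ according as $p$ is congruent to $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ modulo $2$. Define permutations of $\Z^2$ by
\[
\sigma_1p=p+v(p),\qquad\sigma_2p=p-v(p),\qquad\sigma_3=(\sigma_1\sigma_2)^{-1},\qquad\sigma_j=\mathrm{id}\quad(4\le j\le m).
\]
The orbits of $\sigma_1$ are the translates of $\{0,1\}^2$ by $2\Z^2$, and those of $\sigma_2$ are the translates of $\{-1,0\}^2$. The permutation $\sigma_3$ consists of the transpositions
\[
(0,0)\leftrightarrow(-1,1),\qquad(1,0)\leftrightarrow(0,-1)
\]
and their translates by $2\Z^2$. On $V=\ell^2(\Z^2)$, with basis $(\delta_p)$, we consider unitary operators of the form
\begin{equation}\label{model}
M_j\delta_p=c_j(p)\,\delta_{\sigma_jp},\qquad|c_j(p)|=1,\qquad M_1\cdots M_m=1.
\end{equation}

\begin{lem}\label{index}
Let $M_j$ satisfy (\ref{model}). Suppose $M_j=e^{2\pi iN_j}$, where $N_j$ is bounded, self-adjoint, and preserves $\ell^2(O)$ for every orbit $O$ of $\sigma_j$. Then no function $Y$ has exponents $N_1,\dots,N_m$.
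\end{lem}

\begin{proof}
Let $\Theta$ be multiplication by $(x+iy)/|x+iy|$, with value $1$ at the origin. Write $\equiv$ for equality modulo compact operators, and put
\[
\cD=\{T\in\End V:T\Theta\equiv\Theta T\},\qquad\cJ=\{T\in\cD:T\im\Theta\equiv0\}.
\]
Then $\cD$ is a unital $C^*$-algebra whose elements commute modulo compacts with all continuous functions of $\Theta$, and $\cJ$ is a closed ideal of $\cD$. The orbits of $\sigma_j$ have bounded diameter, so $[N_j,\Theta]$ is a direct sum of finite blocks whose norms tend to $0$. Hence $N_j\in\cD$, and
\[
\gamma(t)=e^{2\pi itN_1}\cdots e^{2\pi itN_m},\qquad0\le t\le1,
\]
is a loop in $\cD^\times$. We show that $\gamma$ is contractible if $Y$ exists, and then that it is not contractible.

Suppose $Y$ has exponents $N_j$. By Lemma \ref{liou}, applied in the Calkin algebra, $Y$ and the $U_j$ take values in $\cD^\times$. Along $\ell_j$ the function $Y$ traces the path $e^{\lambda(t)N_j}U_j(\ell_j(t))$, where $\lambda$ runs from $0$ to $2\pi i$. Contract $\ell_j$ inside $D_j$ in the second factor, and straighten $\lambda$ in the first. This deforms the path to $e^{2\pi itN_j}$, with fixed ends. Along $\ell_1\cdots\ell_m$, therefore, $Y$ traces a loop homotopic to the concatenation of the paths $M_1\cdots M_{j-1}e^{2\pi itN_j}$, and so to $\gamma$. Since $\ell_1\cdots\ell_m$ is contractible in $\PP\setminus S$, the loop $\gamma$ is contractible in $\cD^\times$.

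Let $\Pi$ and $Q$ be the projections onto the sites with $y\ge0$ and with $x\ge0$ respectively. We need three facts about them.
\begin{enumerate}[(i)]
\item $\Pi$ is central in $\cD/\cJ$. Indeed $\Pi\im\Theta=(\im\Theta)_+$, so $[T,\Pi]\im\Theta\equiv[T,(\im\Theta)_+]\equiv0$ for $T\in\cD$.
\item The projection onto any subset of a horizontal strip lies in $\cJ$, because $\im\Theta$ tends to $0$ at infinity in the strip.
\item $[T,Q]\equiv0$ for $T\in\cJ$. Indeed $|Q-(1+\re\Theta)/2|\le|\im\Theta|$ at every site. So $Q-(1+\re\Theta)/2$ is $\im\Theta$ times a bounded diagonal operator, and $[T,Q]\equiv[T,\re\Theta]/2\equiv0$.
\end{enumerate}
Let $\cG=\cD^\times\cap(1+\cJ)$. By (iii), $QwQ$ is a Fredholm operator on $QV$ for every $w\in\cG$. Its index vanishes on the identity component of $\cG$.

By (i), $\kappa(g)=\Pi g+1-\Pi\bmod\cJ$ defines a continuous homomorphism $\cD^\times\to(\cD/\cJ)^\times$. So the loop $\kappa\circ\gamma$ is contractible. Let $\Pi_j$ be the projection onto the union of those orbits of $\sigma_j$ that lie entirely in $\{y\ge0\}$. It commutes with $N_j$, and $\Pi-\Pi_j\in\cJ$ by (ii). Thus
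\[
\tilde\gamma(t)=e^{2\pi itN_1\Pi_1}\cdots e^{2\pi itN_m\Pi_m}
\]
is a lift of $\kappa\circ\gamma$ to $\cD^\times$ that starts at $1$. The quotient map $\cD^\times\to(\cD/\cJ)^\times$ has continuous local sections, by the Bartle--Graves theorem. It is therefore a fibration onto an open subgroup, with fiber $\cG$. By homotopy lifting, $w=\tilde\gamma(1)$ lies in the identity component of $\cG$. Hence $QwQ$ has index $0$.

On the other hand, $w\delta_p$ is a unimodular multiple of $\delta_{\tau p}$, where $\tau=\sigma_1^+\sigma_2^+\sigma_3^+$, and $\sigma_j^+$ agrees with $\sigma_j$ on the orbits contained in $\{y\ge0\}$ and fixes all other sites. On $\{y\ge0\}$ we have $\sigma_j^+=\sigma_j$, with two exceptions: $\sigma_2^+$ fixes the row $y=0$, and $\sigma_3^+$ fixes the sites $(2k+1,0)$. It follows that $\tau$ acts by
\[
(2k+1,0)\longmapsto(2k+1,1)\longmapsto(2k+3,0),\qquad k\in\Z,
\]
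and fixes every other site. So $QwQ$ is an isometry of $QV$ whose cokernel is spanned by $\delta_{(1,0)}$. Its index is $-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Choose the numbers $c_j(p)$, for $j\ne3$ and $p\in\Z^2$, multiplicatively independent. The relation $M_1\cdots M_m=1$ then defines $M_3$, which has the form (\ref{model}). If $O$ is an orbit of $\sigma_j$, then $M_j^{|O|}$ acts on $\ell^2(O)$ as a scalar $\lambda_O$, and the eigenvalues of $M_j$ there are the $|O|$-th roots of $\lambda_O$, each once. For fixed $j$, all orbits have the same size, and different orbits give different monomials $\lambda_O$ in the chosen numbers. So $M_j$ has an orthonormal eigenbasis with distinct eigenvalues, and each eigenvector is supported on one orbit.

An operator that commutes with $M_1$ and $M_2$ is diagonal in both eigenbases, so it preserves $\ell^2(O)$ for all orbits of $\sigma_1$ and of $\sigma_2$. Each site is the intersection of two such orbits, so the operator is diagonal in the basis $(\delta_p)$. Since $\sigma_1$ and $\sigma_2$ generate a transitive group, it is a scalar. Thus $\chi$ is irreducible.

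If $\chi$ were the monodromy of a Fuchsian system with poles in $S$, then by Lemma \ref{local} its solution would have exponents $N_j$ that are diagonal in the eigenbases. This contradicts Lemma \ref{index}.

(b) Make the same construction on $(\Z/2n\Z)^2$, $n\ge2$. As in (a), we obtain irreducible unitary representations $\chi_n$ whose local monodromies have simple spectrum. Suppose that, along a subsequence, they are the monodromies of Fuchsian systems with poles in $S$ and residues of norm at most $C$.

By Lemma \ref{local}, the solutions are $Y_n=\zeta_j^{N_{j,n}}U_{j,n}$, where $N_{j,n}$ is self-adjoint and preserves the spaces $\ell^2(O)$ of the orbits of $\sigma_j$. It is similar to the residue at $a_j$, so $\|N_{j,n}\|\le C$. By Gronwall's inequality the functions $Y_n^{\pm1}$ are locally bounded, uniformly in $n$. By the maximum principle, so are the $U_{j,n}^{\pm1}$ on $D_j$. Passing to an ultraproduct $\tilde V$ of the underlying Hilbert spaces, and using Cauchy's estimates, we get a holomorphic function $Y$ with values in $\End^\times\tilde V$ that has self-adjoint exponents $N_j$.

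For $p\in\Z^2$, the sequences $(\delta_{p\bmod2n})_n$ define orthonormal vectors of $\tilde V$. They span a copy $V$ of $\ell^2(\Z^2)$ that reduces every $N_j$. By Lemma \ref{liou}, with $f$ the projection onto $V$, this subspace also reduces $Y$ and the $U_j$. The restrictions of $M_j$ and $N_j$ to $V$ satisfy the hypotheses of Lemma \ref{index}, and the restriction of $Y$ contradicts its conclusion.
\end{proof}

\section{Surfaces of higher genus}\label{sec:genus}

A pole of the system $dY=Y\Omega$, of any order, is \emph{regular} if $Y^{\pm1}$ grow at most polynomially in sectors at the pole. On a surface of genus $g\ge1$, Hilbert's problem in finite rank is in general unsolvable without apparent poles, even if regular poles are allowed. For instance, in rank one with one puncture, the forms depend on $g$ parameters and the representations on $2g$. In infinite rank this obstruction disappears.

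\begin{thm}\label{genus}
Let $\dim V=\infty$, let $X$ be a compact Riemann surface, $S\subset X$ finite, and $a\in S$. Let $\chi:\pi_1(X\setminus S)\to\End^\times V$ have admissible local monodromies.
\begin{enumerate}[(a)]
\item $\chi$ is the monodromy of a meromorphic system $dY=Y\Omega$ with poles in $S$, whose pole at $a$ is regular and whose other poles are simple.
\item $\chi$ is the monodromy of a Fuchsian system whose poles outside $S$ are apparent and lie in any prescribed nonempty open set $U\subset X$.
\end{enumerate}
\end{thm}

Let $z$ be a coordinate centered at $a$ such that the disc $\{|z|<3\}$ contains no other point of $S$. Shrinking the disc and $U$, we may assume that $U$ is disjoint from the disc, from $S$, and from the base point. The substitute for Theorem \ref{birk} is the following.

\begin{lem}\label{mero}
Let $\dim V=\infty$, and let $G:\{0<|z|<3\}\to\End^\times V$ be holomorphic. Then $G=\mu h$ on $\{0<|z|<2\}$, where $h$ is holomorphic and invertible on $X\setminus\{a\}$, and $\mu^{\pm1}$ are meromorphic at $0$.
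\end{lem}

\begin{proof}
There are finitely many bounded linear maps $\nu_i:\End V\to\End V$ with
\begin{equation}\label{sq}
T=\sum_i\nu_i(T),\qquad\nu_i(T)^2=0
\end{equation}
(compare \cite{PT}). To see this, split $V$ into two copies of $V$. The two off-diagonal corners of $T$ have square zero. For a diagonal corner $x$, split the other summand into infinitely many copies of $V$, and write
\[
x\oplus0\oplus0\oplus\cdots=(x\oplus-x\oplus x\oplus\cdots)+(0\oplus x\oplus-x\oplus\cdots).
\]
Then use, in each pair of summands,
\[
\begin{pmatrix}x&0\\0&-x\end{pmatrix}=\begin{pmatrix}x&x\\-x&-x\end{pmatrix}+\begin{pmatrix}0&-x\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\x&0\end{pmatrix}.
\]

Let $\cB$, $\cB_+$, $\cB_-$ be the Banach algebras of continuous $\End V$-valued functions on $\{1\le|z|\le2\}$, $\{|z|\le2\}$, $X\setminus\{|z|<1\}$ that are holomorphic in the interior. Laurent polynomials are dense in $\cB$. Let $\cM\subset\cB^\times$ be the subgroup of those $\mu$ for which $\mu^{\pm1}$ extend holomorphically to $0<|z|<2$ and meromorphically to $0$. It suffices to prove $G\in\cM\cB_-^\times$, since the formula $h=\mu^{-1}G$ then extends $h$ to $X\setminus\{a\}$.

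Choose $n$ with $H^1(X,\mathcal O(na))=0$. We claim that the map
\begin{equation}\label{add}
\cB_+\times\cB_-\times(\End V)^n\to\cB,\qquad(b_+,b_-,T_1,\dots,T_n)\mapsto b_++b_-+\sum_{k=1}^nz^{-k}T_k,
\end{equation}
has a bounded right inverse. Its scalar version is onto, by the choice of $n$, and has finite dimensional kernel. So the scalar version has a bounded right inverse. This acts on operator valued Laurent polynomials with the same bound, as one sees by applying linear functionals, and it extends to $\cB$ by density.

By (\ref{sq}), the map (\ref{add}) is the derivative at $0$ of
\[
(b_+,b_-,T_1,\dots,T_n)\longmapsto e^{b_+}\prod_{k,i}\big(1+z^{-k}\nu_i(T_k)\big)\,e^{b_-},
\]
where the product is taken in any fixed order. This map has values in $\cM\cB_-^\times$. By the implicit function theorem, $\cM\cB_-^\times$ contains a neighborhood of $1$. So it is enough to show that $G$ lies in the closure $\overline\cM$ of $\cM$ in $\cB^\times$.

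By the Lie product formula, the set of $b\in\cB$ with $e^{tb}\in\overline\cM$ for all real $t$ is a closed real subspace. It contains $z^k\nu_i(T)$ for all $k\in\Z$ and all $T$, so it is $\cB$. Hence the group $\overline\cM$ contains the identity component of $\cB^\times$. Finally, write $G=z^KG_+G_-$ by Theorem \ref{birk}, applied in the $z$-plane. The factor $z^KG_+=GG_-^{-1}$ lies in $\cM$, and $G_-(z/t)$, $0\le t\le1$, joins $1$ to $G_-$. So $G\in\overline\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
(a) Take $Y_0$ from Lemma \ref{glue}. Let $Y_a$ be a solution of a local system with a simple pole at $a$ that has the prescribed local monodromy; we choose the coordinate disc so small that $Y_a$ is defined on it. Apply Lemma \ref{mero} to $G=Y_a^{-1}Y_0$, and put $Y=Y_0h^{-1}$. Near $a$ we have $Y=Y_a\mu$, which proves (a).

(b) We will correct $\mu$ in finitely many steps. We need meromorphic functions $\varphi$ on $X$ with a simple zero at $a$, whose other zeros and poles are simple, lie in $U$, and avoid a given finite set.

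To construct them, let $g$ be the genus, and choose disjoint discs $U_1,\dots,U_g\subset U$ such that the Abel map sends $U_1\times\dots\times U_g$ biholomorphically onto an open subset of $\Pic^g(X)$. Every class in a fixed neighborhood of $0\in\Pic^0(X)$ is then represented by $\sum(x_i-y_i)$ with $x_i,y_i\in U_i$. The tuple $(x_i)$ can be varied in an open set, and $(y_i)$ depends on it biholomorphically, so these points can be made to avoid any finite set. Take $c\in U$ outside the given finite set. Write the class of $c-a$ as a sum of such small classes, and represent them with disjoint supports that avoid $c$ and that set. Abel's theorem now gives $\varphi$.

Let $p$ be an orthogonal projection, and let $b$ be either $\varphi^{-1}$ or $1-p+\varphi p$. Replacing $Y$ by $Yb$ keeps the monodromy and replaces $\Omega$ by $b^{-1}\Omega b+b^{-1}db$. If the zeros and poles of $\varphi$ in $U$ avoid the poles of $\Omega$, then all poles other than $a$ remain simple, and the new ones are apparent. At $a$, the function $\mu$ is replaced by $\mu b$. For $b=\varphi^{-1}$ this replaces the subspace $L=\mu\cH_+$ by $z^{-1}L$. For $b=1-p+\varphi p$ it replaces $L$ by $\mu\{f\in\cH_+:pf(0)=0\}$, which can be any closed subspace between $zL$ and $L$.

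Steps of the first kind arrange that $\cH_+\subset L\subset z^{-k}\cH_+$ for some $k$. The closed subspaces $L_i=L\cap z^{i-k}\cH_+$ satisfy $zL_i\subset L_{i+1}\subset L_i$, with $L_0=L$ and $L_k=\cH_+$. So $k$ steps of the second kind give $\mu\cH_+=\cH_+$. By (\ref{remov}), $\mu$ is then holomorphic and invertible at $a$, and the pole at $a$ is simple.
\end{proof}

\section{Factorization in multiply connected domains}\label{sec:flat}

We use two known facts. First, on a simply connected Riemann surface a flat $C^2$ metric equals $K^*K$ with $K$ holomorphic and invertible, and $K$ is unique up to a constant unitary left factor \cite[Lemma 2.1]{Wu}. Second, if the surface is the unit disc and the metric is $C^{k,\alpha}$ on its closure, then so are $K^{\pm1}$ \cite[Theorem 3.7]{Le}.

\begin{proof}[Proof of Theorem \ref{flat}]
Let $a_m=\infty$ and $S=\{a_1,\dots,a_m\}$. Choose the base point and the loops $\ell_j$ in $M$, so that $\ell_j$ encloses the component of $\PP\setminus M$ that contains $a_j$. The inclusion $M\subset\PP\setminus S$ induces an isomorphism of fundamental groups, and the same loops serve for every choice of the $a_j$.

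On the universal cover of $M$ write $P=K^*K$. By uniqueness, $K$ has a unitary monodromy $\chi$. Theorem \ref{main} gives a solution $Y$ of a system as in (\ref{fact}) with the same monodromy. Then $H=Y^{-1}K$ is single valued on $M$, and $P=H^*Y^*YH$.

Suppose $P$ is $C^{k,\alpha}$ on $\overline M$. Each boundary point has a neighborhood in $\overline M$ that is the closure of a smoothly bounded simply connected domain. The Riemann map of that domain is a diffeomorphism up to the boundary, so $K^{\pm1}$ are $C^{k,\alpha}$ there. Since $Y$ is holomorphic across $\partial M$, we get $H\in C^{k,\alpha}(\overline M,\End^\times V)$.

Now let $m\ge3$, and take $\chi$ from Theorem \ref{sharp}(a). By Theorem \ref{main}, it is the monodromy of a solution $Y$ of a Fuchsian system with no poles on $\overline M$. Then $P=Y^*Y$ is single valued, flat, and real analytic on $\overline M$. Suppose $P=H^*Z^*ZH$, where $Z$ solves a system as in (\ref{fact}) with $A_0=0$. By uniqueness $Y=uZH$ for a constant unitary $u$. So $uZ$ has monodromy $\chi$ and solves a Fuchsian system with poles only at $a_1,\dots,a_m$. This contradicts Theorem \ref{sharp}(a).
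\end{proof}

If $\dim V=\infty$, the factorization extends to every compact Riemann surface $\overline M$ with nonempty boundary. Attach a disc to each boundary curve to obtain a closed surface $X$, let $S$ be the set of centers, and apply Theorem \ref{genus}(b) with $U$ inside one of the discs. The proof above then shows that every flat metric on $M$ equals $H^*Y^*YH$, where $H$ is holomorphic and invertible on $M$ and $Y$ solves a Fuchsian system on $X$ with no poles on $\overline M$. We have not determined how many poles are needed in positive genus.

\end{document}
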